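\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\cptc}{\mbox{\~CPT+Card}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Load}{\mathrm{Load}}
\newcommand{\Light}{\mathrm{Light}}
\newcommand{\Heavy}{\mathrm{Heavy}}
\newcommand{\Next}{\mathrm{Next}}

\title{On Bipartite Matching\\ in Fixpoint Logic With Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blass, Gurevich, and Shelah proved that the bipartite graphs having a
complete matching are definable in fixpoint logic with counting. We
give a short, self-contained proof of their theorem. Put integer
weights on the edges. In every round, each underloaded vertex on one
side adds 1 to all its edges, and each overloaded vertex on the other
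side subtracts 1, as far as the weights permit. The loads come into
balance exactly when there is a complete matching, and then they do so
in polynomially many rounds. The defining sentence simply records this
recursion. The proof needs no stable coloring, no ordered copy of the
graph, no augmenting paths, and no appeal to the Immerman--Vardi
theorem.
\end{abstract}

\section{Introduction}

Our subject is the logical definability of a decision problem whose
inputs are finite graphs, given without any ordering of their
vertices.

If an ordering were given, there would be little to discuss. By the
theorem of Immerman \cite{imm} and Vardi \cite{vardi}, every
polynomial time property of ordered structures can be expressed in
fixpoint logic, FP. Without an ordering this is false, and Cai,
F\"urer, and Immerman \cite{cfi} showed that it is false even for
FP+Card, the extension of FP by counting. A recent preprint
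\cite{noncapture} announces the same for the stronger formalism \cptc,
choiceless polynomial time with counting \cite{cpt}.

Bipartite matching once seemed a likely witness to such weaknesses,
because the usual algorithms for it keep making arbitrary choices.
Blass, Gurevich, and Shelah \cite[Section~3]{bgs} discovered that it
is nevertheless expressible in FP+Card. Anderson, Dawar, and Holm
\cite{adh} later obtained the same conclusion for linear programming
and for matching in arbitrary graphs.

Both proofs work by getting back to the ordered case. They define an
ordered structure from the input, prove that passing to it preserves
the answer, and apply the Immerman--Vardi theorem to a classical
algorithm. That algorithm is the method of augmenting paths in
\cite{bgs} and the ellipsoid method in \cite{adh}.

We show that, for the theorem of \cite{bgs}, all of these steps can be
omitted. A one-line recursion on the input graph itself decides the
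problem. Its correctness follows from two short estimates and Hall's
marriage theorem, and its values are so small that the logic can
handle them directly.

The tools are old. The recursion is a fixed-increment form of the
relaxation method for linear inequalities \cite{agmon,ms}, better
known as the perceptron algorithm, and we bound its running time by the
standard argument for that method (see also \cite{nov}). The idea of
recognizing a matching from nearly balanced edge weights comes from
Linial, Samorodnitsky, and Wigderson \cite{lsw}. Our contribution is
to combine these in an integer rule that yields the definability
theorem directly.

Section~\ref{background} fixes the logic. Section~\ref{bipartite}
states the theorem, describes the earlier approaches, and gives the new
proof, which occupies Subsections~\ref{alg} to~\ref{logic}.

\section{Background}\label{background}

We use the same version of FP+Card as \cite{bgs}; a full account is in
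\cite[Ch.~4]{otto}. A structure with nonempty finite universe $V$ is
supplied with a second sort, consisting of the numbers
$0,1,\dots,|V|$ with their successor relation. Throughout the paper,
$$
n=|V|+1
$$
is the size of this second sort, so $n\geq2$. Two constructs are added
to first-order logic, and they may be nested freely.
\begin{itemize}
\item The term $(\sharp u)\varphi(u)$ denotes the number of elements
$u\in V$ satisfying $\varphi$.
\item The expression $\FP_{X,\vec x}\,\varphi$ denotes the relation at
which the sequence $X_0=\varnothing$,
$X_{r+1}=X_r\cup\{\vec x:\varphi(X_r,\vec x)\}$ becomes constant. The
variables $\vec x$ may be of either sort.
\end{itemize}

We shall need the natural numbers below $n^4$. We represent them by
their four digits in base $n$, so each numerical variable in our
formulas abbreviates a quadruple. The value of a counting term is a
single digit, to be padded with zeros. The successor relation on
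quadruples is first-order definable. So are the constants $0$,
$n^2-n$, $n^2$, and $n^2+n$, whose digits are among $0$, $1$, and
$n-1$. The equations
$$
x+0=x,\quad x+(y+1)=(x+y)+1,\quad x\cdot0=0,\quad
x\cdot(y+1)=x\cdot y+x
$$
are fixpoint definitions of the graphs of addition and multiplication
below $n^4$, and $x\leq y$ means $\exists z\,(x+z=y)$. An equation in a
formula is understood to be false if one of its terms overflows.

\section{Bipartite Matching}\label{bipartite}

\subsection{Statement of the Theorem}

\begin{df}
By a \emph{bipartite graph} we mean a finite structure
$\langle A,B,R\rangle$ whose universe $V$ is the disjoint union of $A$
and $B$ and whose edge set is $R\subseteq A\times B$. A \emph{complete
matching} is a set $M\subseteq R$ having exactly one edge at each
vertex of $A$ and at most one at each vertex of $B$.
\end{df}

As in \cite{bgs}, the two sides may have different sizes.

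\begin{thm}[\cite{bgs}]\label{main}
There is a sentence of FP+Card that holds in a bipartite graph if and
only if the graph has a complete matching.
\end{thm}

\subsection{Known Approaches}

The proof in \cite{bgs} begins with the stable coloring. This is a
partition of the vertices, with a canonical ordering of its blocks,
such that two vertices in the same block have equally many neighbors in
every block. A lemma shows that the answer is unchanged if, whenever
two blocks are joined by an edge, all the missing edges between them
are added. The enlarged graph has a definable ordered copy, to which
the augmenting path algorithm is applied.

The lemma can be proved quickly by averaging a matching over the
blocks; see \cite{gkms} for the general principle. This gives the
simplest earlier proof that we know. It still requires the
definability of the ordered stable coloring, the construction of the
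copy, a polynomial time matching algorithm with its own correctness
proof, and the simulation of Turing machines in FP.

The algorithm closest to ours is Sinkhorn's matrix scaling, which
alternately normalizes the rows and the columns of the adjacency
matrix. When $|A|=|B|$, it quickly makes the matrix nearly doubly
stochastic just in case there is a complete matching. This is proved in
\cite{lsw} using permanents and in \cite{ck} using relative entropy.
Scaling makes no choices, but it does divide. To turn it into a
sentence, one would have to represent fractions and control the errors
made in rounding them. We shall add and subtract instead, so that there
is nothing to round.

The only fact about matchings that we need is the nontrivial half of
Hall's marriage theorem \cite{hall}. For completeness we include the
proof of Halmos and Vaughan \cite{hv}. Write $N(X)$ for the set of
neighbors of a set $X\subseteq A$.

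\begin{thm}[Hall]\label{marriage}
If $|N(X)|\geq|X|$ for all $X\subseteq A$, then there is a complete
matching.
\end{thm}

\begin{proof}
Use induction on $|A|$, the case $|A|\leq1$ being clear. If
$|N(X)|>|X|$ for all nonempty $X\subsetneq A$, match the two ends of
any edge and apply the induction hypothesis to the remaining vertices.
Otherwise, take a nonempty $X\subsetneq A$ with $|N(X)|=|X|$. Each
$Z\subseteq A-X$ has $|N(Z\cup X)|-|X|\geq|Z|$ neighbors outside
$N(X)$. So the induction hypothesis matches $X$ into $N(X)$ and $A-X$
into $B-N(X)$.
\end{proof}

\subsection{A Balancing Algorithm}\label{alg}

Imagine that each vertex of $A$ wants to distribute $n^2$ units of work
among its neighbors, and that each vertex of $B$ can do $n^2$ units.
Nobody complains about a discrepancy of less than $n$.

\begin{df}
A \emph{weighting} is a function $w:R\to\{0,1,2,\dots\}$. The
\emph{load} $w[v]$ of a vertex $v$ is the sum of the weights of the
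edges at $v$.
\begin{itemize}
\item A vertex $a\in A$ is \emph{light} if $w[a]\leq n^2-n$.
\item A vertex $b\in B$ is \emph{heavy} if $w[b]\geq n^2+n$.
\end{itemize}
The weighting is \emph{balanced} if no vertex is light or heavy.
\end{df}

The algorithm starts with the weighting $w_0=0$. Given $w_t$, let
$\sigma_t(v)$ be $1$ if $v$ is light, $-1$ if $v$ is heavy, and $0$
otherwise. For every edge $(a,b)$, put
\begin{equation}\label{step}
w_{t+1}(a,b)=\max\{0,\;w_t(a,b)+\sigma_t(a)+\sigma_t(b)\}.
\end{equation}
The answer is ``yes'' if $w_t$ is balanced for some $t<n^4$, and ``no''
otherwise.

\subsection{Correctness of the Algorithm}\label{correct}

The first lemma justifies the affirmative answers and the second the
negative ones.

\begin{la}\label{sound}
If there is a balanced weighting, then there is a complete matching.
\end{la}

\begin{proof}
Let $w$ be balanced, let $X\subseteq A$, and let $Y=N(X)$. Every edge
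that meets $X$ also meets $Y$, so
$$
(n^2-n)|X|\leq\sum_{a\in X}w[a]\leq\sum_{b\in Y}w[b]\leq(n^2+n)|Y|.
$$
Hence $n(|X|-|Y|)\leq|X|+|Y|<n$. The integer $|X|-|Y|$ is therefore at
most $0$, and Theorem~\ref{marriage} applies.
\end{proof}

\begin{la}\label{complete}
If there is a complete matching, then $w_t$ is balanced for some
$t<n^4$.
\end{la}

\begin{proof}
Fix a complete matching, and let the weighting $m$ be $n^2$ on its
edges and $0$ on all others. Thus $m[a]=n^2$ for $a\in A$ and
$m[b]\leq n^2$ for $b\in B$. We follow the squared distance
$$
D_t=\sum_{e\in R}\bigl(w_t(e)-m(e)\bigr)^2 .
$$

Fix $t$, and write $\delta(e)=\sigma_t(a)+\sigma_t(b)$ for each edge
$e=(a,b)$. Since $m(e)\geq0$, taking the maximum with $0$ in
\eqref{step} cannot increase the distance from $m(e)$. Therefore
\begin{align*}
D_{t+1}&\leq\sum_{e\in R}\bigl(w_t(e)-m(e)+\delta(e)\bigr)^2\\
&=D_t+2\sum_{v\in V}\sigma_t(v)\bigl(w_t[v]-m[v]\bigr)
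 +\sum_{e\in R}\delta(e)^2 .
\end{align*}
Let $p$ be the number of vertices that are light or heavy for $w_t$.
Each of them contributes at most $-n$ to the sum over $V$, and the
other vertices contribute $0$. The last sum is at most $pn$, because
$|\delta(e)|\leq1$ and $\delta(e)=0$ unless $e$ meets one of these $p$
vertices. So
$$
D_{t+1}\leq D_t-pn .
$$

Now $D_0=|A|\,n^4<n^5$. If no $w_t$ with $t<n^4$ were balanced, then
each of the first $n^4$ steps would lower $D_t$ by at least $n$, and a
sum of squares would become negative.
\end{proof}

\subsection{The Defining Sentence}\label{logic}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{sound} and~\ref{complete}, it suffices to express ``$w_t$
is balanced for some $t<n^4$.'' An edge gains a unit only when its end
in $A$ is light, so all weights are at most $n^2-n+1<n^2$, and all
loads are below $n^3$. The numbers of Section~\ref{background} are thus
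sufficient.

Let $W(t,a,b,k)$ be a relation variable, intended to mean that $(a,b)$
is an edge with $w_t(a,b)=k$. Suppose for the moment that it has this
meaning for a particular $t$. Then the term
$$
c(t,v,k)=(\sharp u)\bigl(W(t,v,u,k)\lor W(t,u,v,k)\bigr)
$$
counts the edges of weight $k$ at $v$, and
$w_t[v]=\sum_{k<n^2}k\cdot c(t,v,k)$. Let $\psi(S,j,x)$ be the formula
$$
(j=x=0)\ \lor\
\exists k\,\exists y\,\bigl(S(k,y)\land j=k+1\land
x=y+k\cdot c(t,v,k)\bigr).
$$
Its fixpoint pairs each $j$ with the partial sum
$\sum_{k<j}k\cdot c(t,v,k)$. So the following formulas say that
$w_t[v]=s$, that $v$ is light, and that $v$ is heavy:
\begin{align*}
\Load(t,v,s)&:\quad(\FP_{S,j,x}\,\psi)(n^2,s),\\
\Light(t,v)&:\quad A(v)\land
 \exists s\,\bigl(\Load(t,v,s)\land s\leq n^2-n\bigr),\\
\Heavy(t,v)&:\quad B(v)\land
 \exists s\,\bigl(\Load(t,v,s)\land s\geq n^2+n\bigr).
\end{align*}
Abbreviate $\Light(t,a)$ and $\Heavy(t,b)$ to $L$ and $H$. The
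equation $k'=\max\{0,k+\sigma_t(a)+\sigma_t(b)\}$ is then expressed by
\begin{align*}
\Next(t,a,b,k,k'):\quad
&(L\land\neg H\land k'=k+1)\ \lor\
 \bigl((L\leftrightarrow H)\land k'=k\bigr)\\
&\lor\ \bigl(\neg L\land H\land(k=k'+1\lor k=k'=0)\bigr).
\end{align*}

It remains to define $W$. Let $\varphi(W,t',a,b,k')$ be
\begin{align*}
&\bigl(R(a,b)\land t'=k'=0\bigr)\\
&\qquad\lor\ \exists t\,\exists k\,
\bigl(W(t,a,b,k)\land t'=t+1\land\Next(t,a,b,k,k')\bigr).
\end{align*}
We claim that, for $r\leq n^4$, stage $r$ in the iteration of $\varphi$
is
$$
\{(t,a,b,w_t(a,b)):t<r\text{ and }(a,b)\in R\}.
$$
This is clear for $r=0$. Assume it for some $r<n^4$. The first disjunct
of $\varphi$ supplies the tuples for $w_0$. In the second, the conjunct
$W(t,a,b,k)$ forces $t<r$, and for such $t$ the relation $W$, and hence
also $\Next$, has its intended meaning. So the second disjunct supplies
exactly the tuples for $w_1,\dots,w_r$, and the claim follows.

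Since $n^4-1$ has no successor among our numbers, stage $n^4$ is the
fixpoint. The required sentence is therefore
$$
\exists t\,\forall v\,\neg\bigl(\Light(t,v)\lor\Heavy(t,v)\bigr),
$$
with $\FP_{W,t',a,b,k'}\,\varphi$ substituted for $W$.
\end{proof}

\begin{rmk}
Because \cptc\ includes FP+Card, we also recover the statement in
\cite{bgs} that bipartite matching is in \cptc. For that statement
alone, the present subsection is unnecessary. The load $w[v]$ is the
cardinality of the set of pairs $(e,i)$ with $e$ an edge at $v$ and
$0\leq i<w(e)$, and \eqref{step} is a single parallel update.
\end{rmk}

\begin{rmk}
The algorithm never finds a matching. The weighting $m$ in
Lemma~\ref{complete} occurs only in the analysis, and it could have
come from any complete matching. Until balance is reached, every step
brings $w_t$ closer to all of these weightings at once. This is why no
choice among them is needed.
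\end{rmk}

\section{An Open Problem}

In a graph that is not bipartite, balanced loads no longer guarantee a
matching that covers all vertices, as a triangle with equal weights
shows. One must also require enough weight on the edges leaving each
odd set of vertices. Anderson, Dawar, and Holm \cite{adh} handle these
exponentially many conditions by means of canonical minimum cuts.

\begin{ques}
Can the existence of a perfect matching in an arbitrary graph be
defined in FP+Card by a recursion as explicit as \eqref{step}, without
computing minimum cuts?
\end{ques}

\end{document}
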